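\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bin}{\{0,1\}}
\newcommand{\F}{\mathbb F}
\newcommand{\MOD}{\mathsf{MOD}}
\newcommand{\Mark}{\mathsf{Mark}}
\newcommand{\TV}{d_{\mathsf{TV}}}
\DeclareMathOperator{\DRE}{DRE}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\loc}{loc}
\newcommand{\sDRE}{\DRE_{\mathrm{supp}}}

\title{Optimal period bounds for decomposable randomized encoding}
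\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a decomposable randomized encoding (DRE) of $f$, each of $n$ parties turns one input bit into a symbol from an alphabet of size $K$, and the symbols together disclose only the value of $f$. Holmgren and Wu showed that a symmetric function with such an encoding has period at most $2K$ once $n$ passes a threshold, for which their proof gives no primitive recursive bound.

We prove that the period is at most $K$ as soon as $n\ge15K^2\log K$. The bound $K$ is attained whenever $K$ is prime. Consequently, every symmetric function of least period $a$ needs DRE size $\Omega(n\log a)$, for all $n$ and $a$. We also construct perfect DREs of size $n\cdot2^{O((\log\log a)^2)}$.

When privacy only asks for equal supports, we obtain tight bounds. The optimal size is $\Theta(n\log n)$ for every symmetric function of least period $n^{\Omega(1)}$, and it is $n^2/2\pm O(n\log n)$ for the hardest Boolean function.
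\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Suppose that $n$ parties share a random string and hold one input bit each. Every party sends one message to a referee, who should learn $f(x_1,\ldots,x_n)$ and gain no other information. Such a scheme is called a decomposable randomized encoding (DRE), or a private simultaneous messages protocol~\cite{FKN94,IK97,AIK06}. Without privacy, one bit per party is enough. The basic question is how many more bits privacy requires.

This paper is mainly about symmetric functions. Holmgren and Wu~\cite{HW26} discovered that for these the answer is governed by periodicity: messages of constant length suffice exactly when $f$, as a function of the Hamming weight, has constant period. Their argument goes through Ramsey's theorem and Higman's lemma, so it says very little about how the cost grows with the period.

Ball, Crawford-Kahrl, Podolskii, and Prior~\cite{BCPP26} obtained strong bounds for particular functions. They proved that the total length is at least $(1-o(1))n\log n$ for OR, majority, and exact majority, and $\Omega(n\log a)$ for testing whether $a$ divides the weight. Their OR bound can be inserted into the reduction of~\cite{HW26}. That reduction raises the alphabet size to the power of a period, however, and for a general aperiodic function the outcome is only $\Omega(n\log\log n)$.

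\subsection{Our results}\label{sec:results}

All encodings below are information-theoretic, and logarithms are binary unless written $\ln$. We use three levels of privacy.

\begin{definition}\label{def:dre}
An \emph{encoding} of $f\colon\bin^n\to\bin$ with alphabet $[K]$ is a family of jointly distributed random variables $Z_i^b\in[K]$, for $i\in[n]$ and $b\in\bin$, with the following property. Writing $Z^x=(Z_i^{x_i})_{i\in[n]}$, the supports of $Z^x$ and $Z^{x'}$ are disjoint whenever $f(x)\ne f(x')$. The encoding is
\begin{itemize}
\item a \emph{perfect DRE} if $f(x)=f(x')$ implies that $Z^x$ and $Z^{x'}$ have the same distribution;
\item \emph{support-private} if $f(x)=f(x')$ implies that they have the same support;
\item \emph{anonymous} if $|x|=|x'|$ implies that they have the same support, where $|x|$ is the Hamming weight.
\end{itemize}
Its \emph{size} is $n\log K$. Let $\DRE(f)$ and $\sDRE(f)$ be the least sizes of a perfect DRE and of a support-private encoding of $f$.
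\end{definition}

For symmetric $f$, each of the three conditions implies the next. Support privacy is studied in~\cite{BIKL25,BCPP26}. An anonymous encoding may even reveal the weight of the input.

\subsubsection{Lower bounds for symmetric functions}

We identify a symmetric function $f$ with the word $f(0)f(1)\cdots f(n)$ of its values at each weight. A \emph{period} is an integer $a\ge1$ such that $f(t)=f(t+a)$ whenever both sides are defined. The least period is denoted $\per(f)$, so $\per(f)\le n+1$. Our main result is the following.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
Let $K\ge2$ and $n\ge15K^2\log K$. If a symmetric function $f\colon\bin^n\to\bin$ has a perfect DRE with alphabet $[K]$, or merely an anonymous encoding with alphabet $[K]$, then $\per(f)\le K$.
\end{restatable}

In~\cite{HW26} the conclusion is $\per(f)\le2K$, and the threshold on $n$ is not primitive recursive. Because our threshold is polynomial, the theorem gives a size bound for the whole range of periods.

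\begin{corollary}\label{cor:size}
Let $n\ge2$. Every anonymous encoding of a symmetric $f\colon\bin^n\to\bin$ has
\[
 K\ge\min\Bigl\{\per(f),\ \sqrt{n/(8\log n)}\Bigr\}
\]
and has size $\Omega(n\log\per(f))$, with an absolute implied constant. In particular,
\[
 \DRE(f)\ge\sDRE(f)=\Omega(n\log\per(f)).
\]
\end{corollary}

Let $\MOD_a$ be the indicator that $a$ divides $|x|$. Its least period is $a$ when $a\le n+1$. For a prime $p$, it has the well-known perfect DRE $Z_i^b=\rho b+r_i$ over $\F_p$, where $\rho$ is uniform and nonzero and the $r_i$ are uniform subject to summing to zero~\cite{FKN94}. Hence the period bound in Theorem~\ref{thm:main} is attained for every prime $K$, and we get the exact value
\[
 \DRE(\MOD_p)=n\log p\qquad\text{for all primes }p\le\sqrt{n/(8\log n)}.
\]
Similarly, $Z_i^b=b+r_i$ modulo $\per(f)$ is an anonymous encoding of any symmetric $f$. So the optimal anonymous size is always $\Theta(n\log\per(f))$, and it is exactly $n\log\per(f)$ when $\per(f)\le\sqrt{n/(8\log n)}$.

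\subsubsection{Statistical extension and upper bounds}

\paragraph{Statistical extension.}
The same period bound survives small errors. We use the statistical model of~\cite{HW26}, which is recalled in Section~\ref{sec:statistical}.

\begin{restatable}{theorem}{thmstat}\label{thm:stat}
For $K\ge2$ there is $\varepsilon_K=2^{-O(K^4\log^4K)}$ with the following property. Let $n\ge15K^2\log K$, and let $f\colon\bin^n\to\bin$ be symmetric. If $f$ has a statistical DRE with alphabet $[K]$ whose correctness and privacy errors sum to at most $\varepsilon_K$, then $\per(f)\le K$.
\end{restatable}

The corresponding value of $1/\varepsilon_K$ in~\cite{HW26} is not primitive recursive.

\paragraph{Tight bounds under support privacy.}
The next theorem matches Corollary~\ref{cor:size} for long periods. It also matches the quadratic lower bound of~\cite{HW26} for general functions, including the leading constant.

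\begin{restatable}{theorem}{thmsupport}\label{thm:support}
Let $n\ge2$.
\begin{enumerate}
\item Every symmetric $f\colon\bin^n\to\bin$ has $\sDRE(f)=O(n\log n)$. Hence $\sDRE(f)=\Theta(n\log n)$ whenever $\per(f)=n^{\Omega(1)}$.
\item The maximum of $\sDRE(f)$ over all $f\colon\bin^n\to\bin$ is $n^2/2\pm O(n\log n)$.
\end{enumerate}
\end{restatable}

The earlier upper bounds were $\widetilde O(n)$ for symmetric functions~\cite{BCPP26} and $\widetilde O(n^2)$ for general functions~\cite{BIKL25}.

\paragraph{Upper bounds for perfect DREs.}
A symmetric function of period $a$ was known to have perfect DREs of size $O(na\log a)$~\cite{BGIKMP14} and of size $n\cdot2^{O((\log\log n)^2)}$~\cite{BPP26}. The second bound comes from the quasipolynomial DREs for all functions recently found by Ball, Podolskii, and Prior. Using their theorem as a black box, we replace $n$ by $a$ in the exponent.

\begin{restatable}{theorem}{thmperfect}\label{thm:perfect}
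If $f\colon\bin^n\to\bin$ is symmetric and $\per(f)=a\ge2$, then
\[
 \DRE(f)\le n\cdot2^{O((\log\log 4a)^2)}.
\]
Moreover, $\DRE(\MOD_a)=\Theta(n\log a)$ for every $2\le a\le n+1$.
\end{restatable}

Thus $\log\per(f)$ determines the number of bits per party up to a quasipolynomial, uniformly in $n$. The second statement shows that no lower bound of larger order than $n\log\per(f)$ follows from the period alone.

\subsection{Discussions and AI disclosure}\label{sec:discussion}

Our results stop short of two natural statements.

\paragraph{On the input length.}
We know of no example that requires any threshold in Theorem~\ref{thm:main}.

\begin{conjecture}\label{conj:period}
For all $n$ and $K$, a symmetric function on $n$ bits with a perfect DRE over $[K]$ has a period of at most $K$.
\end{conjecture}

The conjecture is trivial for $n<K$, so the open range is $K\le n<15K^2\log K$. It would improve the size bound of Corollary~\ref{cor:size} by a factor of at most $2+o(1)$. It is open even for OR, where it predicts $K\ge n+1$ and the known bound is $K\ln K\ge n$~\cite{BCPP26}. Remark~\ref{rem:random} proves it up to a factor $O(\log^2n)$ for almost all symmetric functions.

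\paragraph{On perfect privacy.}
We have not decided whether $\DRE(f)=O(n\log\per(f))$ holds for every symmetric $f$. Theorem~\ref{thm:support} does limit the available methods. A lower bound of $\omega(n\log n)$ for a symmetric function, or of $(1/2+\Omega(1))n^2$ for any function, must use the probabilities of transcripts and not just their supports. This explains why the counting method of~\cite{HW26} ends at quadratic size.

\paragraph{AI disclosure.}
This paper, including its proofs, was produced by the AI model Claude.

\section{Proof overview}\label{sec:overview}

We describe the main ideas and where they come from.

\paragraph{The dimension argument for OR.}
Our starting point is the OR bound of~\cite{BCPP26}. Each outcome of the shared randomness maps the input cube into $[K]^n$. The signed indicator of such a cube sums to zero along every axis-parallel line. The functions with this property form a space whose dimension is at most a $(1-1/K)^n$ fraction of the number of transcripts. For OR, each cube contains exactly one transcript of value $0$, and this makes many of the indicators linearly independent.

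A general symmetric function has no such distinguished vertex. For instance, if the period is $K+1$, then every pattern of values recurs throughout the cube. We create a distinguished vertex in two steps.

\paragraph{Windows.}
First we expose both possible messages of $w=4K$ parties, as in the Nechiporuk-type argument of~\cite{BHILM20}. An encoding of weight $t$ by the other parties then determines the whole window $f(t)\cdots f(t+w)$. The number of transcripts grows by a factor of at most $K^{2w}$, while every line still has at most $K$ points. The saving $(1-1/K)^m$ from $m=O(K^2\log K)$ parties outweighs this loss.

\paragraph{Counting occurrences.}
Second, we take a subword $u$ of $f$ that has no period at most $K$. We weight each vertex of a cube by $X^h$, where $X$ is an indeterminate and $h$ counts the occurrences of $u$ passed on the way up from the bottom vertex. At $X=0$ only the bottom vertex survives, which restores linear independence.

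The weighted indicators no longer sum to zero along lines, and $h$ need not be a function of the transcript. The key observation is that a line is too small to notice this. If $h$ changed around a cycle inside a line, then that cycle, which has at most $K$ steps, would give $u$ a period of at most $K$. So each line still imposes one linear equation, now with powers of $X$ as coefficients, and the dimension bound is unchanged.

\paragraph{Upper bounds.}
Holmgren and Wu extract from any DRE a local representation of $f$, which describes how $f$ changes when a known set $J$ of bits is flipped. Under support privacy we prove a converse. The difficulty is that the referee does not know $J$. We show that $O(\log n)$ more bits per party suffice to recognize which coordinates of an arbitrary string have just been overwritten. This is similar in spirit to bounded time-stamps in distributed computing~\cite{IL93}.

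For perfect privacy we follow the composition strategy of~\cite{BCPP26,BPP26}, which reduces $f$ to a function of few bits. Those works describe the weight by its residues modulo small primes. We instead describe the weight modulo $a$ by $O(\log a)$ quadratic characters, and this removes the dependence on $n$.

\section{Classification of symmetric functions}\label{sec:classification}

This section is devoted to the main theorem.

\thmmain*

For a word $f$, write $f[s,t]=f(s)\cdots f(t)$. The \emph{reversal} of $f$ is $t\mapsto f(n-t)$.

\begin{definition}[Window graph and balanced costs]\label{def:balanced}
Let $m,w\ge1$ and let $g$ be a symmetric function on $m+w$ bits. Its \emph{windows} are the words $\omega_t=g[t,t+w]$ for $0\le t\le m$. The \emph{window graph} is the directed multigraph whose vertices are the distinct windows and whose $t$th arc goes from $\omega_t$ to $\omega_{t+1}$, for $0\le t<m$.

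Let $c_0,\ldots,c_{m-1}\in\bin$. A walk may traverse the $t$th arc forward at cost $c_t$ or backward at cost $-c_t$. The costs are \emph{$K$-balanced} if $c_0=1$ and every closed walk with at most $K$ steps has total cost zero.
\end{definition}

Up to parallel arcs, this is the Rauzy graph from combinatorics on words. The proof of Theorem~\ref{thm:main} rests on two lemmas. The first concerns words only.

\begin{lemma}\label{lem:balanced}
Let $w=4K$, $m\ge K$, and $n\ge2m+w$. Let $f$ be a symmetric function on $n$ bits with $\per(f)>K$. After replacing $f$ by its reversal if necessary, there is $0\le t_0\le n-m-w$ such that the window graph of $g=f[t_0,t_0+m+w]$ has $K$-balanced costs.
\end{lemma}

The second uses correctness but no privacy. A \emph{table} is a tuple $\lambda=(\lambda_i^0,\lambda_i^1)_{i\in[m+w]}$ of symbols in $[K]$. For a bit string $x$ of length $k\le m+w$, put $\lambda^x=(\lambda_i^{x_i})_{i\in[k]}$. Given a decoder $D\colon[K]^{m+w}\to\bin$, call $\lambda$ \emph{correct} if $D(\lambda^x)=g(|x|)$ for all $x\in\bin^{m+w}$.

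\begin{lemma}[Expansion]\label{lem:expansion}
Suppose that the window graph of $g$ has $K$-balanced costs. Let $\Lambda$ be a set of tables that are correct for a common decoder $D$, and put
\[
 P_0=\{\lambda^{0^m}:\lambda\in\Lambda\},\qquad
 P=\{\lambda^x:\lambda\in\Lambda,\ x\in\bin^m\}.
\]
Then $|P|\ge K^{-2w}e^{m/K}|P_0|$.
\end{lemma}

The lemmas are proved in Sections~\ref{sec:balanced} and~\ref{sec:expansion}. We first deduce the theorem and its corollary.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\begin{equation}\label{eq:parameters}
 w=4K,\qquad m=\lceil8K^2\ln K+K\rceil.
\end{equation}
For $K\ge2$ these satisfy
\begin{equation}\label{eq:gain}
 2m+w\le16K^2\ln K+6K+2\le15K^2\log K
 \qquad\text{and}\qquad K^{-2w}e^{m/K}\ge e.
\end{equation}
Suppose that $\per(f)>K$, and take $t_0$ and $g$ from Lemma~\ref{lem:balanced}. Passing to the reversal is harmless, since it amounts to exchanging $Z_i^0$ and $Z_i^1$ for all $i$.

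Fix the inputs of the last $n-m-w$ parties so that exactly $t_0$ of them are $1$. Let $T$ be the tuple of their messages, and fix a value $q$ in its support. Let $\Lambda$ be the support of $(Z_i^0,Z_i^1)_{i\in[m+w]}$ conditioned on $T=q$. The encoding has an error-free decoder, and substituting $q$ into it gives a decoder for which all tables in $\Lambda$ are correct. By anonymity, for $y\in\bin^{m+w}$ the set $\{\lambda^y:\lambda\in\Lambda\}$ depends only on $|y|$.

Let $x\in\bin^m$, and let $x'$ arise from $x$ by changing one $0$ to $1$. The inputs $(x',0^w)$ and $(x,10^{w-1})$ have equal weight. Projecting their sets of encodings to the first $m$ coordinates gives
\[
 \{\lambda^{x'}:\lambda\in\Lambda\}=\{\lambda^x:\lambda\in\Lambda\}.
\]
By induction on $|x|$, all these sets equal $P_0$. Thus $P=P_0\ne\emptyset$. But Lemma~\ref{lem:expansion} and~\eqref{eq:gain} give $|P|\ge e|P_0|$, a contradiction.
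\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:size}]
We may assume that $f$ is nonconstant, so $K\ge2$. If $K<\per(f)$ and $K\le\sqrt n$, then Theorem~\ref{thm:main} gives $n<15K^2\log K\le8K^2\log n$. This proves the bound on $K$. The size bound follows because $K\ge2$ and $\per(f)\le n+1$.
\end{proof}

\begin{remark}
The proof uses the alphabet bound for only $m+w$ parties, and these can be any parties. So if $\per(f)>K\ge2$, then fewer than $15K^2\log K$ parties can use at most $K$ symbols each, however large the other alphabets are.
\end{remark}

\begin{remark}\label{rem:random}
Suppose that the prefix $f[0,w]$ occurs nowhere else in $f$, where $1\le w<n$. Take $g=f$ and $m=n-w$. Only arc $0$ touches $\omega_0$, so the costs $1,0,\ldots,0$ are $K$-balanced for every $K$. The argument above then gives $n-w\le2wK\ln K$. For a uniformly random symmetric $f$ and $w=\lceil2\log n\rceil$, the prefix recurs with probability at most $n2^{-w-1}<1/n$. Hence almost all symmetric functions need $K=\Omega(n/\log^2n)$, and so size $(1-o(1))n\log n$.
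\end{remark}

\subsection{Finding balanced costs}\label{sec:balanced}

We distinguish whether periodicity fails in the interior of $f$ or only near an end.

\begin{proof}[Proof of Lemma~\ref{lem:balanced}]
\textbf{Failure in the interior.}
Suppose that some subword $u=f[s,s+2K]$ with $K\le s\le n-3K$ has no period at most $K$. Reversal moves its starting point to $n-2K-s$, so we may assume $s\le n/2-K$. Put $t_0=s-K$. Then
\[
 0\le t_0\le(n-w)/2\le n-m-w.
\]
Call $\xi[K,3K]$ the \emph{middle} of a window $\xi=\xi[0,4K]$. Let $c_t=1$ if the middle of $\omega_t$ is $u$, and $c_t=0$ otherwise. By the choice of $t_0$, we have $c_0=1$.

Consider a closed walk through windows $\xi_0,\xi_1,\ldots,\xi_\ell=\xi_0$, with $\ell\le K$. If none of them has middle $u$, then every step costs zero. Otherwise, rotate the walk so that $\xi_0$ has middle $u$.

Let $d_r$ be the number of forward steps minus the number of backward steps among the first $r$ steps. Write the word $\xi_r$ on the integer interval $[d_r,d_r+4K]$. Consecutive words agree where they overlap. Hence all of them agree on the common interval
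\[
 I=\bigl[\max_r d_r,\ \min_r d_r+4K\bigr],
\]
and they define one word $G$ on $I$. Since $\max_r d_r-\min_r d_r\le K$, each interval $[d_r+K,d_r+3K]$ lies in $I$. So the middle of $\xi_r$ is $G[d_r+K,d_r+3K]$.

In particular, $u$ occurs in $G$ starting at $K$ and also starting at $d_\ell+K$. If $d_\ell\ne0$, then $u$ has period $|d_\ell|\le K$, which is excluded. Therefore $d_\ell=0$, and for each $d$ the walk moves from offset $d$ to $d+1$ as often as from $d+1$ to $d$. Every such move uses an arc whose tail has middle $G[d+K,d+3K]$. These arcs all have the same cost, so the total cost is zero.

\medskip\noindent\textbf{Failure near an end.}
Now suppose that every subword of $f[K,n-K]$ of length $2K+1$ has a period at most $K$. Let $a\le K$ be a period of $f[K,3K]$. A standard overlap argument extends this period to $f[K,n-K]$. Indeed, assume that $f[K,t-1]$ has period $a$, where $3K<t\le n-K$, and let $a'\le K$ be a period of $f[t-2K,t]$. Then
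\[
 f(t)=f(t-a')=f(t-a'-a)=f(t-a).
\]

Since $\per(f)>K$, there is $t$ with $f(t)\ne f(t+a)$, and it satisfies $t<K$ or $t+a>n-K$. After a reversal we may assume $t<K$. Let $t_0$ be the largest such $t$ below $K$. Then
\[
 f(t)=f(t+a)\qquad\text{for }t_0<t\le n-K-a.
\]
We have $t_0<K\le m\le n-m-w$, and so also $t_0+m\le n-K-a$.

For a window $\xi$, let $\psi(\xi)=1$ if $\xi(0)=\xi(a)$, and $\psi(\xi)=0$ otherwise. Then $\psi(\omega_0)=0$ and $\psi(\omega_t)=1$ for $1\le t\le m$. The costs $c_t=\psi(\omega_{t+1})-\psi(\omega_t)$ are $1,0,\ldots,0$, and they telescope to zero along every closed walk.
\end{proof}

\subsection{Expansion from balanced costs}\label{sec:expansion}

The last step of the next proof is the dimension count of~\cite{BCPP26}. The preceding steps build a space to which it applies.

\begin{proof}[Proof of Lemma~\ref{lem:expansion}]
For $\lambda\in\Lambda$ and $x\in\bin^m$, define the \emph{point}
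\[
 v(\lambda,x)=\bigl(\lambda^x,\ (\lambda_i^0,\lambda_i^1)_{m<i\le m+w}\bigr)\in[K]^m\times[K]^{2w}.
\]
Let $V$ be the set of all points, and let $V_0=\{v(\lambda,0^m):\lambda\in\Lambda\}$. We have $|V_0|\ge|P_0|$ and $|V|\le K^{2w}|P|$. It is therefore enough to show
\begin{equation}\label{eq:density}
 |V_0|\le(1-1/K)^m|V|.
\end{equation}

\noindent\textbf{Points determine windows.}
For $0\le s\le w$, the point $v(\lambda,x)$ contains all symbols of $\lambda^{(x,1^s0^{w-s})}$. Applying $D$ to them gives $g(|x|+s)$. Hence there is a well-defined map $\omega$ on $V$ with $\omega(v(\lambda,x))=\omega_{|x|}$.

\medskip\noindent\textbf{Lines carry potentials.}
For $i\in[m]$, partition $V$ into classes of points that agree in all entries except possibly the $i$th. Call these classes the \emph{lines in direction $i$}. Each has at most $K$ points.

For every $\lambda\in\Lambda$ and every $x\in\bin^m$ with $x_i=0$, draw an arc of cost $c_{|x|}$ from $v(\lambda,x)$ to $v(\lambda,x+e_i)$, where $e_i$ is the $i$th unit vector. Both ends lie in the same line in direction $i$. In this way each line $L$ becomes a directed multigraph, possibly with loops. Send each point $v$ to $\omega(v)$, and send the arc drawn for $(\lambda,x)$ to arc number $|x|$ of the window graph. This takes closed walks to closed walks of the same length and cost. So every closed walk in $L$ with at most $K$ steps has cost zero.

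It follows that there is $\psi_L\colon L\to\mathbb Z$ such that every arc in $L$ satisfies
\begin{equation}\label{eq:potential}
 \psi_L(v(\lambda,x+e_i))-\psi_L(v(\lambda,x))=c_{|x|}.
\end{equation}
To obtain $\psi_L$, impose~\eqref{eq:potential} along a spanning forest of the underlying undirected multigraph. Each remaining arc closes a cycle of at most $|L|\le K$ steps, so it satisfies~\eqref{eq:potential} as well.

Work over the field $\mathbb Q(X)$ of rational functions, and define
\[
 U=\Bigl\{\phi\colon V\to\mathbb Q(X)\ :\ \sum_{v\in L}X^{-\psi_L(v)}\phi(v)=0\text{ for every line $L$ in every direction}\Bigr\}.
\]

\noindent\textbf{A lower bound on $\dim U$.}
Let $h(t)=c_0+\cdots+c_{t-1}$. Then $h(0)=0$, and $h(t)\ge1$ for $t\ge1$. For $\lambda\in\Lambda$, put
\[
 \phi_\lambda=\sum_{x\in\bin^m}(-1)^{|x|}X^{h(|x|)}\,\mathbf 1_{v(\lambda,x)},
\]
where $\mathbf 1_v$ is the indicator function of $v$. We claim that $\phi_\lambda\in U$. Fix a line $L$ in direction $i$, and pair each $x$ having $x_i=0$ with $x+e_i$. The two points of a pair are both in $L$ or both outside it. If they are in $L$, then by~\eqref{eq:potential} they contribute the same power of $X$ to the equation of $L$, with opposite signs. This proves the claim.

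For each $v\in V_0$, choose $\lambda_v\in\Lambda$ with $v(\lambda_v,0^m)=v$. The matrix $(\phi_{\lambda_v}(v'))_{v,v'\in V_0}$ has polynomial entries and equals the identity at $X=0$. Its determinant is thus nonzero, and $\dim U\ge|V_0|$.

\medskip\noindent\textbf{An upper bound on $\dim U$.}
For $z\in[K]^m$, let $V(z)$ be the set of $v\in V$ with $v_i\ne z_i$ for all $i\in[m]$. By averaging, we can fix $z$ with $|V(z)|\le(1-1/K)^m|V|$.

Suppose that a nonzero $\phi\in U$ vanishes on $V(z)$. Among the points with $\phi(v)\ne0$, take one that agrees with $z$ in the fewest coordinates. It has $v_i=z_i$ for some $i$. All other points on its line in direction $i$ have fewer agreements, so $\phi$ vanishes on them. The equation of that line now forces $\phi(v)=0$, a contradiction.

So restriction to $V(z)$ is injective on $U$. We conclude that $|V_0|\le\dim U\le|V(z)|$, which gives~\eqref{eq:density}.
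\end{proof}

\section{Statistical extension}\label{sec:statistical}

Following~\cite{HW26}, a \emph{statistical DRE} of $f$ consists of jointly distributed $Z_i^b\in[K]$ and two reference distributions $\mathcal P_0,\mathcal P_1$ on $[K]^n$. Its correctness and privacy errors are
\[
 \delta=1-\TV(\mathcal P_0,\mathcal P_1),\qquad \eta=\max_x\TV(Z^x,\mathcal P_{f(x)}),
\]
where $\TV$ is total variation distance. The decoder that outputs $1$ on $z$ when $\mathcal P_1(z)>\mathcal P_0(z)$ errs with probability at most $\delta+\eta$ on each input.

\thmstat*

Supports are not stable under small errors. We will instead apply Lemma~\ref{lem:expansion} to tables whose probability exceeds a threshold, which is chosen by pigeonhole.

\begin{proof}
Take $m,w$ from~\eqref{eq:parameters}. Let $Q=K^{2(m+w)}$ be the number of tables, and put
\[
 s=\lceil m\log K\rceil,\qquad \tau_j=(2Q)^{-j},\qquad \varepsilon_K=\tau_{s+2}.
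\]
Both $s$ and $\log Q$ are $O(K^2\log^2K)$, so $\varepsilon_K$ has the stated form.

Suppose that $\per(f)>K$. Choose $t_0$, $g$, and the fixed inputs as in the proof of Theorem~\ref{thm:main}, and again let $T$ be the tuple of messages of the fixed parties. For $x\in\bin^m$, put $Y^x=(Z_i^{x_i})_{i\in[m]}$. Encodings of inputs of equal weight are within distance $2\eta$. Comparing $(x',0^w)$ with $(x,10^{w-1})$ as before, at most $m$ times, gives
\[
 \TV\bigl((T,Y^x),(T,Y^{0^m})\bigr)\le2m\eta.
\]
The left side is the average, over the value of $T$, of the distance between the conditional distributions of $Y^x$ and $Y^{0^m}$.

Let $E$ be the event that the decoder errs on at least one of the $2^{m+w}$ inputs consistent with the fixing. Then $\Pr[E]\le2^{m+w}\varepsilon_K$. By averaging, we can condition on a value of $T$ so that
\begin{equation}\label{eq:errors}
 \Pr[E]+\sum_{x\in\bin^m}\TV(Y^x,Y^{0^m})
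 \le2^{m+w}(2m+1)\varepsilon_K\le Q\varepsilon_K\le\tau_{s+1}.
\end{equation}
All probabilities from now on are conditional on this value. With that value substituted into the decoder, $E$ is exactly the event that the table of the first $m+w$ parties is incorrect.

Define the increasing sets
\[
 \Pi_j=\{z\in[K]^m:\Pr[Y^{0^m}=z]\ge\tau_j\}.
\]
The set $\Pi_1$ is nonempty and $|\Pi_{s+1}|\le K^m\le2^s$. Hence $|\Pi_{j+1}|\le2|\Pi_j|$ for some $1\le j\le s$.

For each $z\in\Pi_j$, choose a table $\lambda$ with $\lambda^{0^m}=z$ whose probability is at least $\tau_j/Q=2\tau_{j+1}$. Let $\Lambda$ be the set of chosen tables. By~\eqref{eq:errors}, each of them is more likely than $E$ and is therefore correct. Also by~\eqref{eq:errors}, for $\lambda\in\Lambda$ and $x\in\bin^m$,
\[
 \Pr[Y^{0^m}=\lambda^x]\ge\Pr[Y^x=\lambda^x]-\tau_{s+1}\ge\tau_{j+1}.
\]
Thus $P_0=\Pi_j$ and $P\subseteq\Pi_{j+1}$, so $|P|\le2|P_0|$. This contradicts Lemma~\ref{lem:expansion} and~\eqref{eq:gain}.
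\end{proof}

\section{Tight bounds under support privacy}\label{sec:support}

We turn to constructions, beginning with the support-private ones.

\thmsupport*

Write $x\oplus J$ for $x$ with the bits in $J$ flipped. A \emph{local representation} of $f$ over $[K]$, in the sense of~\cite{HW26}, consists of maps $L_i\colon\bin^n\to[K]$ and $D_{J,b}\colon[K]^J\to\bin$ such that
\[
 f(x\oplus J)=D_{J,f(x)}\bigl((L_i(x))_{i\in J}\bigr)\qquad\text{for all $x\in\bin^n$ and $J\subseteq[n]$.}
\]
Let $\loc(f)$ be the least $K$ for which one exists. Both parts of the theorem follow from the next lemma, which shows that this quantity captures support-private size.

\begin{lemma}\label{lem:local}
For $n\ge2$ and every $f\colon\bin^n\to\bin$,
\[
 n\log\loc(f)\le\sDRE(f)\le n\log\loc(f)+O(n\log n).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
If $f$ is symmetric, take $L_i(x)=(x_i,|x|)$. For nonempty $J$, the labels in $J$ determine $|x\oplus J|$. So $\loc(f)\le2(n+1)$, and the first part follows from Lemma~\ref{lem:local} and Corollary~\ref{cor:size}.

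For general $f$, let $q=2^{\lceil n/2\rceil}\ge n$. Represent inputs injectively as pairs $(\alpha_x,\beta_x)\in\F_q^2$, and fix distinct $\theta_1,\ldots,\theta_n\in\F_q$. Put
\[
 L_i(x)=\bigl(f(x\oplus\{i\}),\ \alpha_x+\theta_i\beta_x\bigr).
\]
The first component handles $|J|=1$, and any two labels determine $x$. Hence $\loc(f)\le2q$ and $\sDRE(f)\le n^2/2+O(n\log n)$.

For the lower bound we repeat the count of~\cite{HW26}, keeping track of the constant. Take a code $W\subseteq\bin^n$ of minimum distance at least $5$ and size $\Omega(2^n/n^4)$. The $|W|\binom n2$ strings $x\oplus J$ with $x\in W$ and $|J|=2$ are distinct. The values of $f$ on them are determined by the maps $D_{J,b}$ with $|J|=2$, together with $f$ and the $L_i$ restricted to $W$. If $\loc(f)\le K$ for all $f$, then comparing description lengths gives
\[
 |W|\binom n2\le2K^2\binom n2+|W|+|W|\,n\log K.
\]
For $K\le2^{n/2}/n^3$, the right side is at most $|W|(n^2/2-3n\log n+O(1))$. This is too small when $n$ is large. So some $f$ has $\sDRE(f)\ge n^2/2-O(n\log n)$.
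\end{proof}

\subsection{Recognizing overwritten coordinates}

For strings $u,v$ of length $n$, let $u[J\gets v]$ be the string that equals $v$ on $J$ and $u$ elsewhere.

\begin{lemma}\label{lem:mark}
There are an alphabet $\Sigma$ of size $O(n^7)$ and a map $\Mark$ from $\Sigma^n$ to the nonempty subsets of $[n]$ with the following property. For every $u\in\Sigma^n$ there is $v\in\Sigma^n$ such that
\[
 \Mark(u[J\gets v])=J\qquad\text{for all nonempty }J\subseteq[n].
\]
\end{lemma}

\begin{proof}
Let $q$ be a power of two with $2n^2<q\le4n^2$. Let $C\in\F_q^{n\times n}$ be a Cauchy matrix, so that all its square submatrices are invertible. Put $\Sigma=[n+1]\times\F_q^3$.

Consider a string $(\tau_i,\alpha_i,\beta_i,\kappa_i)_{i\in[n]}$. The tags $\tau_i$ partition $[n]$ into at most $n$ nonempty classes. Call a class $G$ \emph{valid} if
\begin{equation}\label{eq:valid}
 \kappa_i=\sum_{j\in G}C_{ij}\beta_j+\sum_{j\notin G}C_{ij}\alpha_j\qquad\text{for all }i\in G.
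\end{equation}
Let $\Mark$ return a valid class of maximum size, or $[n]$ if no class is valid.

Now fix $u=(\tau_i,\alpha_i,\beta_i,\kappa_i)_{i\in[n]}$. Choose a tag $\tau^*$ that does not occur in $u$. Draw $\rho\in\F_q^n$ uniformly, and set
\[
 v_i=\bigl(\tau^*,\ \rho_i,\ \alpha_i,\ (C\alpha)_i\bigr).
\]
In $u[J\gets v]$, the set $J$ is a class. It is valid, because both sides of~\eqref{eq:valid} equal $(C\alpha)_i$.

Every other class $G$ is disjoint from $J$ and does not depend on $\rho$. Its validity says that $C_{G,J}\,\rho_J$ equals a vector determined by $u$, $J$, and $G$. If $|G|\ge|J|$, then $C_{G,J}$ has rank $|J|$, so this has probability at most $q^{-|J|}$. The probability that some $J$ has such a valid competitor is at most
\[
 \sum_{k=1}^n\binom nk\,n\,q^{-k}\le\frac{n^2}{q-n}<1.
\]
Hence there is a choice of $\rho$ for which every nonempty $J$ is the unique largest valid class of $u[J\gets v]$.
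\end{proof}

\subsection{From local representations to encodings}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
The first inequality is the argument of~\cite{HW26}, which needs only supports. For each value $b$ of $f$, fix a string $z^{(b)}$ in the common support of the encodings of $f^{-1}(b)$. For each $x$, fix an outcome with $Z^x=z^{(f(x))}$, and let $L_i(x)=Z_i^{1-x_i}$ in that outcome. The map $D_{J,b}$ overwrites $z^{(b)}$ on $J$ with its arguments and decodes the result.

For the second inequality, fix a local representation over $[K]$. We use the alphabet $\Gamma=\Sigma\times\bin\times[K]$, which has size $O(n^7K)$. Define a decoder on all of $\Gamma^n$ as follows. Given $z=(u_i,b_i,\ell_i)_{i\in[n]}$, compute $J=\Mark(u)$ and output
\[
 D(z)=D_{J,\,b_{\min J}}\bigl((\ell_i)_{i\in J}\bigr).
\]

To every $z\in\Gamma^n$ and $y\in\bin^n$ we associate messages. Let $u$ be the $\Sigma$-part of $z$, take $v$ from Lemma~\ref{lem:mark}, and set
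\[
 Z_i^{y_i}=z_i,\qquad Z_i^{1-y_i}=(v_i,f(y),L_i(y)).
\]
Then $Z^y=z$. For nonempty $J$, the $\Sigma$-part of $Z^{y\oplus J}$ is $u[J\gets v]$, and so
\[
 D(Z^{y\oplus J})=D_{J,f(y)}\bigl((L_i(y))_{i\in J}\bigr)=f(y\oplus J).
\]
In particular, $D$ takes every value that $f$ takes.

Let the shared randomness be a uniform pair $(z,y)$ subject to $D(z)=f(y)$. Then $D(Z^x)=f(x)$ for every $x$ and every outcome. Conversely, each $z$ with $D(z)=f(x)$ occurs as $Z^x$, namely for the outcome $(z,x)$. So the support of $Z^x$ is exactly $D^{-1}(f(x))$, and we have a support-private encoding.
\end{proof}

\section{Upper bounds for perfect DREs}\label{sec:perfect}

It remains to prove the upper bound in terms of the period.

\thmperfect*

We use two known results.

\begin{theorem}[{\cite[Theorem 1]{BPP26}}]\label{thm:bpp}
Every Boolean function on $k\ge2$ bits has a perfect DRE of size $k^{O(\log k)}$.
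\end{theorem}

\begin{theorem}[Linnik~\cite{Lin44}]\label{thm:linnik}
For every integer $d\ge2$ there is a prime $q\equiv1\pmod d$ with $q\le d^{O(1)}$.
\end{theorem}

Fix a prime $q\equiv1\pmod{8a}$ with $q\le a^{O(1)}$. Let $\gamma\in\F_q^*$ have order $a$, and let $H$ be the subgroup it generates. A symmetric function of period $a$ is then a function of $\gamma^{|x|}\in H$. The first lemma is an instance of Kilian's randomization of group products~\cite{Kil88}.

\begin{lemma}\label{lem:affine}
Suppose that the parties share $\alpha,\beta\in\F_q$. Using fresh shared randomness and at most $q^3$ symbols each, they can send messages that determine the value $\alpha\gamma^{|x|}+\beta$, and whose joint distribution depends on $(\alpha,\beta,x)$ only through this value.
\end{lemma}

\begin{proof}
Work in the group of invertible affine maps of $\F_q$. Put $M(v)=\gamma v$ and $R_0(v)=v+\beta$, and draw $R_1,\ldots,R_n$ independently and uniformly from the group. Party $i$ sends $A_i=R_{i-1}M^{x_i}R_i^{-1}$, and party $n$ also sends $R_n(\alpha)$. Then
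\[
 (A_1\cdots A_n)(R_n(\alpha))=\alpha\gamma^{|x|}+\beta.
\]
For fixed $\alpha,\beta,x$, the map $(R_1,\ldots,R_n)\mapsto(A_1,\ldots,A_n)$ is a bijection, so the $A_i$ are independent and uniform. The remaining message is determined by the $A_i$ and the value.
\end{proof}

Let $\chi\colon\F_q^*\to\bin$ be the indicator of the nonsquares. Quadratic characters have been used in this model since~\cite{FKN94}; see also~\cite{SESN23}. Here they give short names to the elements of $H$.

\begin{lemma}\label{lem:characters}
There are $2\le k=O(\log a)$ and $\theta_1,\ldots,\theta_k\in\F_q\setminus(-H)$ such that the map
\[
 \sigma(y)=\bigl(\chi(y+\theta_1),\ldots,\chi(y+\theta_k)\bigr)
\]
is injective on $H$.
\end{lemma}

\begin{proof}
For distinct $y,y'\in H$, the map $\theta\mapsto(y+\theta)/(y'+\theta)$ is a bijection from $\F_q\setminus\{-y'\}$ onto $\F_q\setminus\{1\}$. So the ratio is a nonsquare for $(q-1)/2$ values of $\theta$. At least $(q-1)/2-a\ge3(q-1)/8$ of them lie outside $-H$. A uniform $\theta\in\F_q\setminus(-H)$ therefore separates $y$ from $y'$ with probability at least $3/8$. Choose the $\theta_j$ independently, with $k$ large enough that $\binom a2(5/8)^k<1$.
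\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
Write $y=\gamma^{|x|}$. By Lemma~\ref{lem:characters}, $f(x)=F(\sigma(y))$ for some $F\colon\bin^k\to\bin$. By Theorem~\ref{thm:bpp}, $F$ has a perfect DRE $(Y_j^0,Y_j^1)_{j\in[k]}$ whose messages are strings of $\ell=k^{O(\log k)}$ bits. The parties sample it from their shared randomness and deliver $Y^{\sigma(y)}$ one bit at a time.

For each $j\in[k]$ and $r\in[\ell]$, let $b_0$ and $b_1$ be the $r$th bits of $Y_j^0$ and $Y_j^1$. The parties draw a fresh uniform $\rho\in\F_q^*$ subject to $\chi(\rho)=b_0$. They then apply Lemma~\ref{lem:affine} with
\[
 (\alpha,\beta)=\begin{cases}(0,\rho)&\text{if }b_0=b_1,\\ (\rho,\rho\theta_j)&\text{if }b_0\ne b_1.\end{cases}
\]
The delivered value is $\rho$ in the first case and $\rho(y+\theta_j)$ in the second. In both cases it is uniform among the elements of $\F_q^*$ on which $\chi$ equals $b_{\sigma_j(y)}$.

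Given $Y$, these $k\ell$ executions are independent. So the full transcript determines $Y^{\sigma(y)}$, and it is distributed as a fixed randomized function of $Y^{\sigma(y)}$. Correctness and perfect privacy are thus inherited from $Y$. The size is at most
\[
 3nk\ell\log q=n\cdot2^{O((\log\log4a)^2)}.
\]

For $\MOD_a$, apply Lemma~\ref{lem:affine} once, with $(\alpha,\beta)=(\rho,-\rho)$ for a uniform $\rho\in\F_q^*$. The value $\rho(\gamma^{|x|}-1)$ is zero if $a$ divides $|x|$, and it is uniform in $\F_q^*$ otherwise. This is a perfect DRE of size $O(n\log a)$. The matching lower bound follows from Corollary~\ref{cor:size}; for this function it was proved in~\cite{BCPP26}.
\end{proof}

\end{document}
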